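# Parameters and test vectors of distinguished representations for complex symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langlands parameter of an irreducible representation distinguished by a symmetric subgroup $H\subset G$ is conjectured to factor through the dual group of $G/H$. We prove this over $\mathbb C$ for all classical and all quasi-split pairs, with no unitarity, genericity or regularity assumption. We also prove that the minimal $K$-type is a test vector. The conjecture fails for $(F_4,\mathrm{Spin}_9)$.

## Introduction

Let $G$ be a reductive group over a local field and $H$ a symmetric subgroup. An irreducible representation of $G$ is *distinguished* if it carries a nonzero $H$-invariant linear form, or *period*. A principle going back to Jacquet predicts that such representations are functorial transfers from a smaller group.

Sakellaridis and Venkatesh [26] made this precise for the spectrum of $L^2(X)$, $X=G/H$, by means of a morphism $\check G_X\times SL_2\to\check G$ whose construction was completed in [19]. In [28, Conjecture 1.1(I)], Takeda conjectures that the Langlands parameter of *every* distinguished irreducible representation factors through this morphism. He works over a $p$-adic field. The statement makes sense without change over $\mathbb C$, and this is the case studied here.

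For complex groups, the conjectured condition on the infinitesimal character is classical, but the infinitesimal character does not determine the parameter. Induced representations in general position can be analysed through the $H$-orbits on flag varieties, see [2] and [8]. Glazer [14] uses these orbits to restrict the parameters when $H$ is a real form. The uniqueness of periods was studied in [1] and [25], and was recently settled by Li–Xiao–Yu [22] and Ge [13]. Uniqueness does not say which representations have a period, nor on which vectors it is nonzero.

We prove that a nonzero period never vanishes on the minimal $K$-type, and that the parameter has the conjectured form (theorem 2.2.1). This holds for all complex pairs without a factor of type EIII, EVI, EVII, EIX or FII. For example, if $p\le q$, an irreducible representation of $Sp_{2p+2q}(\mathbb C)$ distinguished by $Sp_{2p}\times Sp_{2q}$ has parameter
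$$\bigoplus_{i=1}^p(\chi_i\oplus\chi_i^{-1})\otimes\big(|\cdot|_{\mathbb C}^{1/2}\oplus|\cdot|_{\mathbb C}^{-1/2}\big)\ \oplus\bigoplus_{|j|\le q-p}|\cdot|_{\mathbb C}^{\,j}$$
for some characters $\chi_i$ of $\mathbb C^*$. For the simple pairs EIII, EVI, EVII and FII, we prove both statements up to finitely many representations, and for FII we exhibit an exception. We do not decide whether the first three have exceptions, and we do not treat EIX.

The first section concerns $H$-invariant differential operators on $X$. We show that they are determined modulo $\mathfrak h$ by their radial parts, using [21], [4] and classical invariant theory. We then filter the radial parts by how far they shift spherical functions, in analogy with the filtration of Coulomb branches in [5], and we find generators for each step.

The second section regards the relative character of a representation as a linear form on this filtered algebra. The first step on which it is nonzero determines both the minimal $K$-type and the parameter.

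## 1. Radial parts of differential operators

### 1.1. Symmetric varieties

Let $G$ be a connected complex reductive group, $\theta$ an algebraic involution and $H$ an open subgroup of $G^\theta$. Write $\mathfrak g=\mathfrak h\oplus\mathfrak p$, and let $o$ be the base point of $X=G/H$. Let $A$ be maximal among the tori inverted by $\theta$, let $L$ be its centralizer and $T\subset L$ a maximal torus. We choose the positive roots so that $\theta\alpha<0$ for every positive root $\alpha$ which is not a root of $L$.

We identify $\mathfrak a^*$ with the $(-1)$-eigenspace of $\theta$ in $\mathfrak t^*$. Then $\rho=\rho_X+\rho_L$ with $\rho_X\in\mathfrak a^*$. Let $W$ be the Weyl group and $W_X$ the little Weyl group. The stabilizers of a weight $\lambda$ are denoted by $W_\lambda$ and $W_{X,\lambda}$. We fix a scalar product on real weights, invariant under $W$ and $\theta$.

Let $\Lambda\subset\mathfrak a^*$ be the character lattice of $A_X=T/(T\cap H)\subset X$. The set $\Lambda^+$ of its dominant elements is a fundamental domain for $W_X$. For $\gamma\in\Lambda$, let $e^\gamma$ be the function of weight $\gamma$ on $A_X$ with value $1$ at $o$. The simple $G$-module of highest weight $\mu$ is $V_\mu$.

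Let $D$ be the ring of algebraic differential operators on $X$, and $U=U(\mathfrak g)$. The action of $G$ gives a homomorphism $U\to D$. We use the following standard facts [15], [24].

**(F1)** We have $\mathcal O(X)=\bigoplus_{\nu\in\Lambda^+}V_\nu$, and $V_\nu^H$ is a line. Restriction identifies $\mathcal O(X)^H$ with $\mathcal O(A_X)^{W_X}$. The line $V_\nu^H$ has a generator $\varphi_\nu=e^\nu+\sum_{\gamma<\nu}a_\gamma e^\gamma$.

So $d\in D^H$ acts on $\mathcal O(X)^H$ by a $W_X$-invariant differential operator $\operatorname{rad}(d)$ on $A_X$ with rational coefficients. Its symbol is a function of $(a,\xi)\in A_X\times\mathfrak a^*$. For a polynomial $P$ on $\mathfrak a^*$, we write $P(\partial)$ for the operator $e^\gamma\mapsto P(\gamma)e^\gamma$.

**(F2)** For $q\in\mathbb C[\mathfrak a^*]^{W_X}$ there is $\Delta_q\in\operatorname{rad}(U^H)$ with $\Delta_q\varphi_\nu=q(\nu+\rho_X)\varphi_\nu$. Its principal symbol is the top degree part of $q$.

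**(F3)** We have $H=H^\circ(H\cap A)$. The closed $H$-orbits in $X$ are those which meet $A_X$.

The pair $(\mathfrak g,\theta)$ is a direct sum of an abelian pair, a pair with trivial involution, and irreducible pairs which we call its *factors*.

**Definition 1.1.1.** The pair is *ordinary* if each factor is classical, quasi-split, or of type EIV $=(\mathfrak e_6,\mathfrak f_4)$.

Quasi-split means that $\mathfrak l$ is abelian, so it includes the diagonal pairs. The excluded factors are
$$\mathrm{EIII}=(\mathfrak e_6,\mathfrak{so}_{10}\oplus\mathbb C),\quad \mathrm{EVI}=(\mathfrak e_7,\mathfrak{so}_{12}\oplus\mathfrak{sl}_2),\quad \mathrm{EVII}=(\mathfrak e_7,\mathfrak e_6\oplus\mathbb C),$$
$$\mathrm{EIX}=(\mathfrak e_8,\mathfrak e_7\oplus\mathfrak{sl}_2),\quad \mathrm{FII}=(\mathfrak f_4,\mathfrak{so}_9).$$
A *descendant* is the centralizer in $\mathfrak g$ of an element of $A$ or of $\mathfrak a$, with the induced involution.

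**Lemma 1.1.2.** *Let $(\mathfrak g,\theta)$ be irreducible and not of type EIX. Each factor of a proper descendant is classical or quasi-split, except that EIV occurs in EVII.*

*Proof.* This is clear for classical and quasi-split pairs. The proper root subsystems of $E_6$ and $F_4$ have classical components. In $E_7$ the only other possible component is $E_6$.

The derived algebra $[\mathfrak l,\mathfrak l]$ of a factor of a descendant is an ideal in that of $\mathfrak g$. This algebra has type $3A_1$ for EVI, $A_3$ for EIII, and $D_4$ for EIV and EVII. The lemma follows. ∎

### 1.2. The kernel of the radial part map

Let a reductive group $S$ act on a smooth affine variety $Y$. We set
$$\mathcal K(Y,S)=\ker\Big[\big(\mathcal D(Y)/\mathcal D(Y)\mathfrak s\big)^S\to\operatorname{End}\mathcal O(Y)^S\Big].$$
This is a two-sided ideal, and in particular a left $\mathcal O(Y)^S$-module. It has three formal properties.

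1. It commutes with étale base change on $Y/\!/S$, and $\mathcal K(S\times^{S'}V,S)=\mathcal K(V,S')$ for $S'$ reductive (see [27, §§3–4]). By Luna's theorem, it agrees étale locally on $Y/\!/S$ with the kernel attached to a slice representation.
2. For a representation $V$, we have $\mathcal K(V,S)\subset\mathcal K(V,S^\circ)$. Indeed $\mathcal O(V)^{S^\circ}$ is a domain finite over $\mathcal O(V)^S$, so a differential operator on the first ring which kills the second is zero.
3. If it vanishes for $(V_1,S_1)$ and $(V_2,S_2)$, it vanishes for their product, since a tensor product of faithful modules is faithful.

The slice of $\mathfrak p$ at $x\in\mathfrak a$ is the odd part of the centralizer of $x$. The slice of $X$ at $ao$, for $a\in A$, is $\mathfrak p\cap\operatorname{Ad}(a)\mathfrak p$, which is the odd part of the centralizer of $a^2$. In both cases the Lie algebra of the stabilizer is the even part.

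Let $I\subset\mathcal O(\mathfrak p\times\mathfrak p)$ be the ideal generated by the coordinates of $[x,y]$, and let
$$\mathcal R=(\mathcal O(\mathfrak p\times\mathfrak p)/I)^{H^\circ}.$$
The next lemma is essentially in [23], except for type DIII. We prove all cases together, using multisymmetric functions [29] and Pfaffians as in [9].

**Lemma 1.2.1.** *The restriction $\mathcal R\to\mathcal O(\mathfrak a\times\mathfrak a)$ is injective for the pairs AIII, CII, DIII and $(\mathfrak{so}_{p+q},\mathfrak{so}_p\oplus\mathfrak{so}_q)$ with $p<q$.*

*Proof.* The standard representation is a sum $E_0\oplus E_1$ with $\dim E_0\le\dim E_1$, and $\mathfrak p$ exchanges the two summands. Let $n=\dim\mathfrak a$. Put $\epsilon=1/2$ for CII and DIII, and $\epsilon=1$ otherwise, so that $n=\lfloor\epsilon\dim E_0\rfloor$.

Let $\mathcal P$ be the space of even polynomials in two variables without constant term. For $f\in\mathcal P$ set
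$$\tau(f)=\epsilon\operatorname{tr}\big(f(x,y)|E_0\big)\in\mathcal R .$$
In suitable coordinates on $\mathfrak a\times\mathfrak a$, it restricts to $\sum_{i=1}^nf(s_i,t_i)$.

*The $\tau(f)$ generate $\mathcal R$.* By the first fundamental theorem, the invariants are spanned by complete contractions. Those without volume forms are products of traces of even words on $E_0$ or $E_1$. A cyclic shift turns a trace on $E_1$ into a trace on $E_0$.

For $SO_p\times SO_q$, a contraction may also contain one volume form for each factor. As $p\ne q$, if there is a volume form then two indices of one of them are joined by an even word. Modulo $I$ this word is a symmetric matrix, so the contraction vanishes.

*The series $Q_f(z)=\exp\big(-\sum_{k\ge1}\tau(f^k)z^k/k\big)$ is a polynomial of degree at most $n$.* It equals $\det(1-zf(x,y)|E_0)^\epsilon$, so this is clear if $\epsilon=1$. For CII, $f(x,y)$ is self-adjoint on the symplectic space $E_0$, and $Q_f$ is a Pfaffian of size $2n$.

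For DIII, assume first that $f=uv$ with $u,v$ odd polynomials. Then $f(x,y)|E_0$ is a product of two skew matrices $u',v'$, and
$$Q_f(z)=\pm\operatorname{Pf}\begin{pmatrix}zu'&1\\-1&-v'\end{pmatrix}$$
has degree at most $n$. If the quadratic part of $f$ is nondegenerate, it is a product of two independent linear forms. Solving degree by degree, we can then write $f\equiv uv$ modulo terms of degree $>N$, for any $N$. The part of $Q_f$ of degree at most $N$ in $(x,y)$ depends polynomially on the truncation of $f$ at degree $N$. The assertion follows for all $f$ by density.

The coefficient of $z^{n+1}$ in $Q_f$ expresses $\tau(f)^{n+1}$ by products with fewer factors. By polarization, $\mathcal R$ is spanned by the products $\tau(m_1)\cdots\tau(m_k)$, where $k\le n$ and the $m_i\in\mathcal P$ are monomials. Their restrictions are linearly independent. Indeed, among products with at most $k$ factors, only this one contains the monomial $m_1(s_1,t_1)\cdots m_k(s_k,t_k)$. ∎

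**Proposition 1.2.2.** *If the pair is ordinary, then $\mathcal K(\mathfrak p,H^\circ)=0$ and $\mathcal K(X,H)=0$. If it is irreducible of type EIII, EVI, EVII or FII, both spaces are finite dimensional.*

*Proof.* Consider first $\mathfrak p$ for an ordinary pair, which we may assume irreducible. Levasseur and Stafford [21, Theorem A] prove the vanishing for Sekiguchi's nice pairs. These include the split pairs, the diagonal pairs and EII. The main results of [4] extend it to the pairs with integral Cherednik parameter, which include AII and EIV.

The remaining pairs are covered by lemma 1.2.1. If an invariant operator kills the invariant functions, its principal symbol vanishes on their differentials, hence on $\mathfrak a\times\mathfrak a$. So the symbol lies in $I$. We lower the order by subtracting an element of $(\mathcal D(\mathfrak p)\mathfrak h)^{H^\circ}$, and conclude by induction.

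Descendants of ordinary pairs are ordinary. So (F3) and the formal properties give $\mathcal K(X,H)=0$.

For the four other pairs, the proper descendants are ordinary by lemma 1.1.2. Hence $\mathcal K=\mathcal K(\mathfrak p,H^\circ)$ is supported at the origin of $\mathfrak p/\!/H^\circ$. The graded ring of $(\mathcal D(\mathfrak p)/\mathcal D(\mathfrak p)\mathfrak h)^{H^\circ}$ is a quotient of $\mathcal R$, so $\mathcal K$ is a finitely generated right ideal. It is therefore killed on the left by a power of the maximal ideal of the origin. Thus the finite $\mathcal R$-module $\operatorname{gr}\mathcal K$ is supported where $x$ is nilpotent.

The ideal $\mathcal K$ is stable under commutators with the invariant quadratic form, the Euler field and the Laplacian. These induce the linear action of $\mathfrak{sl}_2$ on $(x,y)$. So the support of $\operatorname{gr}\mathcal K$ is $SL_2$-stable, and $y$ is also nilpotent on it.

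By the Kempf–Ness theorem, a closed $H^\circ$-orbit contains a pair with $[x,x^*]+[y,y^*]=0$, and the $G$-orbit of this pair is then closed. Two commuting nilpotent elements lie in the nilradical of a Borel subalgebra, so their $G$-orbit is closed only if both vanish. The support is thus at most a point, and $\dim\mathcal K<\infty$.

Finally, $a^2$ is central for only finitely many $a\in A$. So $\mathcal K(X,H)$ has finite support and stalks of finite length. ∎

### 1.3. Shifts and symbols

Let $\mathcal A=\operatorname{rad}(D^H)$. For $R\in\mathcal A$ and $\nu\in\Lambda^+$, write
$$R\varphi_\nu=\sum_\gamma c_\gamma(R)(\nu)\,\varphi_{\nu+\gamma}.$$
We call $\gamma$ a *shift* of $R$ if $c_\gamma(R)$ is not identically zero. Let $\mathcal A_r$ be the space of operators whose shifts have norm at most $r$.

**Lemma 1.3.1.** *Let $E\subset D$ be a $G$-submodule isomorphic to $V_\mu$. The shifts of the elements of $\operatorname{rad}((EU)^H)$ are weights of $V_\mu$. In particular $\operatorname{rad}((EU)^H)\subset\mathcal A_{|\mu|}$.*

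*Proof.* The algebra $U$ preserves $V_\nu$, and $E\cdot V_\nu$ is a quotient of $V_\mu\otimes V_\nu$. The highest weights of this tensor product have the form $\nu+\gamma$, with $\gamma$ a weight of $V_\mu$. ∎

**Lemma 1.3.2.** *Let $R\in\mathcal A$ have its shifts in a finite $W_X$-stable set $S\subset\Lambda$. Then its principal symbol has the form $\sum_{\gamma\in S}e^\gamma p_\gamma(\xi)$, where the $p_\gamma$ are polynomials.*

*Proof.* Let $\sigma$ be the symbol, $m$ the order, and $N$ the cardinality of $S$. Write
$$\prod_{\gamma\in S}\big(Z-2(\gamma,\xi)-|\gamma|^2\big)=\sum_jZ^jq_j(\xi).$$
Each $q_j$ is $W_X$-invariant, of degree at most $N-j$. Let $\Delta$ be the operator of (F2) attached to $(\xi,\xi)$. Evaluation on each $\varphi_\nu$, with $\xi=\nu+\rho_X$, gives
$$\sum_j(\operatorname{ad}\Delta)^j(R)\,\Delta_{q_j}=0 .$$
Let $\delta_\xi$ be the vector field on $A_X$ with $\delta_\xi e^\gamma=(\gamma,\xi)e^\gamma$. On symbols, $\operatorname{ad}\Delta$ induces $2\delta_\xi$. The symbol of order $m+N$ of our identity therefore gives
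$$\prod_{\gamma\in S}\big(\delta_\xi-(\gamma,\xi)\big)\,\sigma(\cdot,\xi)=0 .$$

Fix $\xi$ such that $\gamma\mapsto(\gamma,\xi)$ is injective on $\Lambda$. Then $\sigma(\cdot,\xi)$ is a sum of rational functions $\sigma_\gamma$, $\gamma\in S$, with $\delta_\xi(e^{-\gamma}\sigma_\gamma)=0$. The integral curves of $\delta_\xi$ are Zariski dense, so $e^{-\gamma}\sigma_\gamma$ is constant. Such $\xi$ are Zariski dense and $\sigma$ is polynomial in $\xi$, which proves the lemma. ∎

**Lemma 1.3.3.** *Let $\lambda\in\Lambda^+$, and let $R\in\mathcal A_{|\lambda|}$ have order $m$ and symbol $\sum e^\gamma p_\gamma$. Then $c_\lambda(R)$ is a polynomial of degree at most $m$, and its part of degree $m$ is $p_\lambda$.*

*Proof.* Order $\Lambda$ totally by the scalar product with a generic dominant vector close to $\lambda$. Then $\lambda$ is the largest element of norm at most $|\lambda|$, and $e^\nu$ is the leading term of $\varphi_\nu$. So $R\varphi_\nu=c_\lambda(R)(\nu)e^{\nu+\lambda}$ modulo lower terms.

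Expand the coefficients of $R$ as formal series with decreasing exponents. This gives $R=\sum_\kappa e^\kappa P_\kappa(\partial)$, where $\deg P_\kappa\le m$ and $p_\kappa$ is the part of degree $m$ of $P_\kappa$. If $\kappa$ is the largest exponent with $P_\kappa\neq0$, then $R\varphi_\nu=P_\kappa(\nu)e^{\nu+\kappa}$ modulo lower terms. As $\Lambda^+$ is Zariski dense, we get $\kappa\le\lambda$ and $c_\lambda(R)=P_\lambda$. ∎

### 1.4. Generators of the filtration

For $\lambda\in\Lambda^+$, we regard $V_\lambda\subset\mathcal O(X)$ as a space of multiplication operators and set
$$\mathcal B_\lambda=\operatorname{rad}\big((V_\lambda U)^H\big),\qquad \mathcal B_{\le r}=\sum_{|\lambda|\le r}\mathcal B_\lambda,\qquad \mathcal B_{<r}=\sum_{|\lambda|<r}\mathcal B_\lambda .$$
The space $V_\lambda U$ is a $U$-bimodule, so $\mathcal B_\lambda$ is stable under multiplication by the $\Delta_q$ on both sides. By lemma 1.3.1, the shifts of an element of $\mathcal B_\lambda$ either have norm less than $|\lambda|$ or lie in $W\lambda\cap\Lambda=W_X\lambda$.

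Let $\mu$ be any dominant weight and $\psi\in\operatorname{Hom}_G(V_\mu,V_\mu\otimes U)$. Let $v_\mu$ and $m_\eta$ be highest weight vectors of $V_\mu$ and of the Verma module of highest weight $\eta$. For reasons of weight,
$$\psi(v_\mu)\,m_\eta=p_\psi(\eta)\,v_\mu\otimes m_\eta$$
for a polynomial $p_\psi$ on $\mathfrak t^*$. This is the Harish-Chandra homomorphism attached to a minimal $K$-type (see 2.1). Its image was determined by Zhelobenko [30], and by Delorme [10] for general real groups:

**(Z1)** The $p_\psi$ are exactly the polynomials $p(\eta+\rho)$ with $p\in\mathbb C[\mathfrak t^*]^{W_\mu}$.

If $\lambda\in\Lambda^+$, we use the product map $V_\lambda\otimes U\to D$ to regard $\psi(\varphi_\lambda)$ as an element of $D^H$.

**Lemma 1.4.1.** *If $R=\operatorname{rad}\psi(\varphi_\lambda)$, then $c_\lambda(R)=p_\psi|_{\mathfrak a^*}$.*

*Proof.* Let $\mathrm{pr}$ be the projection of $\mathcal O(X)$ onto $V_{\lambda+\nu}$. The two $G$-maps $V_\lambda\otimes V_\nu\to V_{\lambda+\nu}$ given by $\mathrm{pr}(\psi(f)g)$ and $\mathrm{pr}(fg)$ are proportional. Evaluation on highest weight vectors shows that their ratio is $p_\psi(\nu)$. By (F1), $\mathrm{pr}(\varphi_\lambda\varphi_\nu)=\varphi_{\lambda+\nu}$. ∎

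**Lemma 1.4.2.** *Assume that no factor has type EIX. Every nonzero homogeneous $p\in\mathbb C[\mathfrak a^*]^{W_{X,\lambda}}$ is the top degree part of $c_\lambda(R)$ for some $R\in\mathcal B_\lambda$.*

*Proof.* The top degree parts are the nonzero homogeneous elements of a graded vector space. By (Z1) and lemma 1.4.1, this space contains the restrictions of all $W_\lambda$-invariants. Replacing $R$ by $R\Delta_q$ or $[\Delta_q,R]$ shows that it is stable under multiplication by any $W_X$-invariant $q$ and by its directional derivative $\partial_\lambda q$. So it suffices to show that these three kinds of polynomials generate $\mathbb C[\mathfrak a^*]^{W_{X,\lambda}}$.

We may work with one irreducible factor. If $\lambda$ vanishes on it, the $W_X$-invariants suffice. Otherwise $W_\lambda$ and $W_{X,\lambda}$ are the two Weyl groups of a proper descendant. By Helgason [16], restriction of invariants from $\mathfrak t^*$ to $\mathfrak a^*$ is surjective for every pair without a factor EIII, EIV, EVII or EIX.

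By lemma 1.1.2, there remains only the descendant EIV of EVII. There $W_X$ has type $C_3$, $\lambda$ is proportional to $(1,1,1)$, and $W_{X,\lambda}=S_3$. The invariants are generated by $\partial_\lambda\sum\xi_i^2$, $\sum\xi_i^2$ and $\partial_\lambda\sum\xi_i^4$. ∎

**Theorem 1.4.3.** *Assume that no factor has type EIX. Then:*

1. *$\mathcal A_r=\mathcal B_{\le r}$ for every $r\ge0$.*
2. *If $R\in\mathcal B_\lambda$ and $c_\lambda(R)=0$, then $R\in\mathcal B_{<|\lambda|}$.*

*Proof.* We prove the following assertion by induction on $r$ in the discrete set of norms of elements of $\Lambda$.

$(S_r)$ Every $W_X$-invariant function $\sum_{|\gamma|\le r}e^\gamma p_\gamma(\xi)$, homogeneous of degree $m$ in $\xi$, is the symbol of order $m$ of an element of $\mathcal B_{\le r}$ of order at most $m$.

Let $\lambda\in\Lambda^+$ have norm $r$, and let $R\in\mathcal B_\lambda$. Choose $R'$ of minimal order in $R+\mathcal B_{<r}$, taking $R'=0$ if possible. Then $c_\lambda(R')=c_\lambda(R)$.

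Suppose $R'\ne0$. By lemma 1.3.2 and $W_X$-invariance, its symbol is
$$\sum_{w\in W_X/W_{X,\lambda}}w(e^\lambda p_\lambda)+\sum_{|\gamma|<r}e^\gamma p_\gamma .$$
If $p_\lambda$ were zero, the induction hypothesis would allow us to lower the order of $R'$. So $p_\lambda\neq0$. By lemma 1.3.3, $c_\lambda(R)$ is nonzero and its top degree part is $p_\lambda$. This proves (2) for $\lambda$.

By lemma 1.4.2, any nonzero homogeneous $W_{X,\lambda}$-invariant polynomial occurs as $p_\lambda$. Summing over the $\lambda$ of norm $r$, and correcting the other terms by induction, we obtain $(S_r)$.

We already know that $\mathcal B_{\le r}\subset\mathcal A_r$. Conversely, by lemma 1.3.2 and $(S_r)$, a nonzero element of $\mathcal A_r$ has the same principal symbol as an element of $\mathcal B_{\le r}$. Induction on the order proves (1). ∎

## 2. Distinguished representations

### 2.1. Definitions

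Let $K$ be a $\theta$-stable maximal compact subgroup of $G$, and $c$ the corresponding conjugation. The map $x\mapsto(x,c(x))$ identifies $\mathfrak g\otimes_{\mathbb R}\mathbb C$ with $\mathfrak g\oplus\mathfrak g$. In this way the $K$-finite vectors of an irreducible admissible representation form a simple Harish-Chandra bimodule $\pi$ over $U$, with $(x,y)b=xb-by$. The action of $K$ extends to an algebraic action of $G$ which integrates $b\mapsto xb-bx$. From now on, $G$ acts on bimodules by this algebraic action, and the $K$-types are the modules $V_\mu$.

A *period* on $\pi$ is an $H$-invariant linear form vanishing on $\mathfrak h\pi+\pi\mathfrak h$. By automatic continuity [3], periods are the restrictions of the continuous $H$-invariant forms on the smooth representation.

Let $\pi^*$ be the $G$-finite dual, with $(u\phi u')(b)=\phi(u'bu)$. It is the contragredient twisted by $c$, and it has the same periods as the contragredient.

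For $\mu$ dominant and $\eta\in\mathfrak t^*$, consider the normalized principal series attached to the character
$$t\mapsto t^\mu(t\bar t)^{\eta+\rho}$$
of $T$. Let $\pi(\mu,\eta)$ be its simple subquotient containing $V_\mu$. We recall Zhelobenko's classification [30], [11].

**(Z2)** Every simple Harish-Chandra bimodule is some $\pi(\mu,\eta)$, and this depends only on $\mu$ and the $W_\mu$-orbit of $\eta+\rho$. Its left and right infinitesimal characters are $\mu+\eta+\rho$ and $\eta+\rho$. The *minimal $K$-type* $V_\mu$ occurs once, and every other type $V_{\mu'}$ has $|\mu'|>|\mu|$.

**(Z3)** Let $j:V_\mu\to\pi(\mu,\eta)$ be a $G$-map, extended to $V_\mu\otimes U$ by right linearity. Then $j\circ\psi=p_\psi(\eta)j$ for $\psi$ as in 1.4.

The normalization in (Z3) can be checked for $\eta$ dominant integral, where $\pi(\mu,\eta)=\operatorname{Hom}(V_\eta,V_{\mu+\eta})$. This suffices, since $\psi$ acts on the minimal type by a polynomial in $\eta$.

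**Definition 2.1.1.** We say that $\pi$ is a *transfer from $X$* if $\pi\simeq\pi(\mu,\eta)$ with $\mu\in\Lambda^+$ and $\eta\in\mathfrak a^*$.

The Langlands parameter of $\pi$ is then
$$z\mapsto z^\mu(z\bar z)^{\eta+\rho_X}\cdot(z\bar z)^{\rho_L}.$$
The first factor comes from the dual torus of $A_X$, which is the maximal torus of $\check G_X$. The second is the image of $\operatorname{diag}(|z|_{\mathbb C}^{1/2},|z|_{\mathbb C}^{-1/2})$ under the principal $SL_2$ of $\check L$. This is the conjectured factorization.

### 2.2. The transfer conjecture

**Theorem 2.2.1.** *Let $(G,H)$ be an ordinary complex symmetric pair, $\pi$ an irreducible admissible representation of $G$, and $\ell$ a nonzero period on $\pi$. Then:*

1. *$\ell$ does not vanish on the minimal $K$-type of $\pi$.*
2. *$\pi$ is a transfer from $X$.*

*If $(\mathfrak g,\theta)$ is irreducible of type EIII, EVI, EVII or FII, the same conclusions hold for all but finitely many $\pi$.*

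The proof has three steps. We show that $\pi^*$ is also distinguished (lemma 2.2.2), and deduce that $\pi$ is a quotient of $D$ (lemma 2.2.3). We then apply theorem 1.4.3 to the resulting linear form on $D$. The use of a Chevalley automorphism in the first step follows [25].

**Lemma 2.2.2.** *If $\pi$ is simple and has a nonzero period, so does $\pi^*$.*

*Proof.* Let $C$ be an automorphism of $G$ which inverts $T$. By the classification, $\pi\circ C$ is the contragredient of $\pi$. It suffices to choose $C$ commuting with $\theta$, since it then preserves $H=H^\circ(H\cap A)$.

The involutions $\theta$ and $C\theta C^{-1}$ agree on $T$ and are trivial on $[L,L]$. So $C\theta C^{-1}=\operatorname{Int}(t)\theta$, where $t$ lies in the adjoint torus, is killed by the roots of $L$, and satisfies $\theta(t)=t^{-1}$.

On the subtorus killed by the roots of $L$, the other simple roots are coordinates, and $-\theta$ permutes them. The equation $\theta(t)=t^{-1}$ therefore defines a connected subgroup, which is the image of $A$. Hence $t=a^2$ with $a\in A$, and $\operatorname{Int}(a)^{-1}C$ commutes with $\theta$. ∎

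**Lemma 2.2.3.** *A nonzero period $\ell$ on a simple $\pi$ defines a surjective $G$-equivariant bimodule map $q_\ell:D\to\pi^*$. For $\lambda\in\Lambda^+$, it is nonzero on $V_\lambda\subset\mathcal O(X)$ if and only if $\ell$ is nonzero on the $V_\lambda^*$-isotypic part of $\pi$.*

*Proof.* For $b\in\pi$, define $m_b\in\mathcal O(X)$ by $m_b(go)=\ell(g^{-1}b)$. Let $\int$ be the $G$-invariant projection of $\mathcal O(X)$ onto the constants. For $f\in\mathcal O(X)$ and $u\in U$, set
$$q_\ell(fu)(b)=\int f\,m_{ub}.$$
The map $\mathcal O(X)\otimes U\to D$ is surjective. If $\sum f_i\otimes u_i$ is in its kernel, then $\sum f_i(go)u_i\in(\operatorname{Ad}(g)\mathfrak h)U$ for all $g$. Since $\ell(\mathfrak h\pi)=0$, this gives $\sum f_im_{u_ib}=0$. So $q_\ell$ is well defined.

It is equivariant and right $U$-linear, hence also left $U$-linear. The pairing $\int fm$ is nondegenerate on $\mathcal O(X)$. This proves the last assertion and shows that $q_\ell\neq0$. As $\pi^*$ is simple, $q_\ell$ is surjective. ∎

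*Proof of theorem 2.2.1.* Choose a nonzero period $\ell'$ on $\pi^*$, and let $q=q_{\ell'}:D\to\pi$. The two relative characters
$$\Theta=\ell\circ q,\qquad \Theta'=\ell'\circ q_\ell$$
are $H$-invariant linear forms on $D$ which vanish on $D\mathfrak h$.

We may assume that both vanish on $\mathcal K(X,H)$. For an ordinary pair this space is zero, by proposition 1.2.2. In the other four cases it is a finite dimensional bimodule over the centre of $U$. The forms $\Theta$ and $\Theta'$ are eigenvectors for both actions of the centre. If one of them is nonzero on $\mathcal K(X,H)$, the infinitesimal characters of $\pi$ lie in a fixed finite set. This excludes only finitely many $\pi$.

So $\Theta$ defines a linear form on $\mathcal A$. By averaging over $H$, we have $\Theta(F)=\Theta(\operatorname{rad}(F^H))$ for every $H$-stable subspace $F\subset D$.

Write $\pi=\pi(\mu,\eta)$ and $r=|\mu|$. Lift the minimal type to a $G$-submodule $E\simeq V_\mu$ of $D$. Then $EU$ is a sub-bimodule and $q(EU)=\pi$, so $\Theta(EU)\ne0$. By lemma 1.3.1, $\Theta(\mathcal A_r)\neq0$.

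By theorem 1.4.3(1), there is $\lambda\in\Lambda^+$ with $|\lambda|\le r$ and $\Theta(V_\lambda U)\ne0$. In particular $q(V_\lambda)\ne0$. By (Z2), this forces $\lambda=\mu$. Thus $\mu\in\Lambda^+$, and $q$ maps $V_\mu\subset\mathcal O(X)$ onto the minimal type of $\pi$.

By lemma 2.2.3, this means that $\ell'$ is nonzero on the minimal type of $\pi^*$. The same argument applied to $\Theta'$ shows that $\ell$ is nonzero on the minimal type of $\pi$. This proves (1).

The vector $q(\varphi_\mu)$ spans the $H$-fixed line of the minimal type, so $\Theta(\varphi_\mu)\neq0$. On the other hand $\Theta(\mathcal B_{<r})=0$, because $\pi$ has no type of norm less than $r$.

Let $p$ be a $W_\mu$-invariant polynomial on $\mathfrak t^*$ which vanishes on $\mathfrak a^*+\rho$. By (Z1), there is $\psi$ with $p_\psi=p(\,\cdot+\rho)$. Lemma 1.4.1 and theorem 1.4.3(2) give $\operatorname{rad}\psi(\varphi_\mu)\in\mathcal B_{<r}$. Using (Z3), we obtain
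$$0=\Theta(\psi(\varphi_\mu))=p(\eta+\rho)\,\Theta(\varphi_\mu).$$
So every such $p$ vanishes at $\eta+\rho$. The image of $\mathfrak a^*+\rho$ in $\mathfrak t^*/W_\mu$ is closed, hence $\eta+\rho\in W_\mu(\mathfrak a^*+\rho)$. By (Z2), we may take $\eta\in\mathfrak a^*$. This proves (2). ∎

**Remark 2.2.4.** As $\dim V_\mu^H=1$, assertion (1) refines multiplicity one: a period is determined by its value on one explicit vector.

A transfer from $X$ is a subquotient of a representation induced from a character of $L/(L\cap H)$. This induced representation has a nonzero period [2], so the converse of (2) holds whenever it is irreducible. The converse fails in general. The representation $\mathbb C^2\otimes\overline{\mathbb C^2}$ is a transfer from $SL_2/SO_2$ and has no period.

### 2.3. The pair $(F_4,\mathrm{Spin}_9)$

**Theorem 2.3.1.** *The group $F_4(\mathbb C)$ has an irreducible $\mathrm{Spin}_9(\mathbb C)$-distinguished representation which is not a transfer from $X$.*

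*Proof.* Let $\sigma$ be an involution of $\mathfrak e_6$ with fixed algebra $\mathfrak g=\mathfrak f_4$. Its $(-1)$-eigenspace is the $26$-dimensional module $V_\omega$. We normalize the invariant form so that long roots have squared length $2$, in both algebras. Then $|\omega|=1$, $(\omega,\rho)=11/2$ and $\Lambda=\mathbb Z\omega$.

Let $M$ be the quotient of $U(\mathfrak e_6)$ by the Joseph ideal. We use three known results.

- The Joseph ideal is maximal and $\sigma$-stable, and $\operatorname{gr}M$ is the ring of functions on the closure $Y$ of the minimal nilpotent orbit [17], [6], [12].
- It annihilates the simple module of highest weight $-3\omega_1$, where $\omega_1$ is a minuscule weight of $\mathfrak e_6$ [20].
- The projection $Y\to\mathfrak f_4^*$ is finite, of degree two onto the closure of a $22$-dimensional orbit [7].

In particular $F_4$ has a dense orbit in $Y$. So $M^{F_4}=\mathbb C$ and all multiplicities in $M$ are finite.

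Let $\pi$ be the $(-1)$-eigenspace of $\sigma$ in $M$. It is a Harish-Chandra bimodule for $\mathfrak f_4$, and $\operatorname{gr}\pi$ is torsion free of rank one on the image of $Y$. So every nonzero sub-bimodule $N$ has Gelfand–Kirillov dimension $22$, and $\pi/N$ has smaller dimension.

The $E_6$-invariant projection $M\to\mathbb C$ is a $\sigma$-invariant trace. Its bilinear form is nondegenerate because $M$ is a simple ring, so it identifies $\pi$ with $\pi^*$. If $0\ne N\ne\pi$, then $N^\perp\simeq(\pi/N)^*$ is a nonzero sub-bimodule of dimension less than $22$, which is impossible. Hence $\pi$ is simple. It contains $V_\omega$ and no invariant vector, so $\pi=\pi(\omega,\eta)$ for some $\eta$.

We may choose the coweight $z$ corresponding to $\omega_1$ so that $\sigma z=-z$, as the Satake diagram of EIV shows. It gives a grading
$$\mathfrak e_6=\mathfrak n^-\oplus(\mathfrak{so}_{10}\oplus\mathbb Cz)\oplus\mathfrak n^+,\qquad\dim\mathfrak n^\pm=16,$$
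with $\mathfrak h=\mathfrak{so}_{10}^{\,\sigma}=\mathfrak{so}_9$. Let $v$ be a highest weight vector of weight $-3\omega_1$, and let $\ell(b)$ be the coefficient of $v$ in $bv$, for $b\in M$. Both $v$ and this coefficient form are $\mathfrak{so}_{10}$-invariant, and $\ell(z)\ne0$. So $\ell$ is a nonzero period on $\pi$.

The Casimir element $\Omega$ of $\mathfrak f_4$ is a scalar in $M$, equal to $\ell(\Omega)$. Let $(x_i)$ and $(y_i)$ be dual bases of root vectors in $\mathfrak n^+$ and $\mathfrak n^-$. Then $x_i+\sigma x_i$ and $\frac12(y_i+\sigma y_i)$ are dual bases of $\mathfrak p$. As $\sigma$ exchanges $\mathfrak n^+$ and $\mathfrak n^-$,
$$\ell(\Omega)=\tfrac12\sum_i\ell([x_i,y_i])=\tfrac12\cdot16\cdot(-3)=-24 .$$

Suppose $\eta=s\omega$. By (Z2), $\Omega$ acts on the right by $s(s+11)$ and on the left by $(s+1)(s+12)$. These are equal only for $s=-6$, where their value is $-30$. This contradicts the value $-24$. ∎

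**Remark 2.3.2.** The $p$-adic counterpart of this representation appears in the work of Karasiewicz and Savin [18]. They find a degenerate principal series of $F_4$, at the exponent $5/2$, with two irreducible quotients which are both distinguished. The value $-24=(5/2)^2-(11/2)^2$ corresponds to the same exponent.
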